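\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\tod}{\xrightarrow[N\to\infty]{\mathrm d}}

\begin{document}
\title{Arcsine laws for nonlinear random interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakamura, Nakano, Toyokawa and Yano proved a generalized arcsine law for random iterations of two interval maps that are linear near the endpoints. We replace linearity by monotonicity, and give a necessary and sufficient condition for the occupation time to have a limit law from almost every initial point. For random increasing homeomorphisms, no invariant measure has to be assumed and every initial point is allowed. In particular, the generalized arcsine law holds for Gharaei--Homburg diffeomorphisms under a Dini condition at the endpoints, and this condition is optimal. We also answer the two questions left open by the above authors.
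\end{abstract}
\maketitle

\section{Introduction}

An intermittent orbit in the unit interval spends nearly all of its time close to the endpoints, and we ask how this time is shared between them. For processes that regenerate at a state separating two regions, Lamperti \cite{Lam58} found all possible limit laws and the conditions for convergence. Thaler \cite{Thaler} obtained the same laws for interval maps with two indifferent fixed points. Abstract versions are due to Thaler and Zweim\"uller \cite{TZ,Zw}, a multiray version with a converse to Sera and Yano \cite{SY}, and a functional version to Sera \cite{Sera}. These abstract theorems assume control of the densities with which long excursions enter a reference set, and they concern absolutely continuous initial distributions.

For random maps, a common fixed point with zero Lyapunov exponent takes the place of an indifferent fixed point. Gharaei and Homburg \cite{GH} proved on-off intermittency for random diffeomorphisms with such endpoints, and Hata and Yano \cite{HY} proved an arcsine law for a piecewise linear example. The work closest to ours is that of Nakamura, Nakano, Toyokawa and Yano \cite{NNTY}. They treat two equally likely maps which are linear and mutually inverse near each endpoint, assuming that an auxiliary system on a central interval, the core, has a suitable invariant measure. They ask whether the law survives a nonlinear term \cite[Remark 1.7]{NNTY}, and whether the required measure exists in their examples \cite[Problem 1.8]{NNTY}. More recently, Barrientos and Chavez \cite{BC} obtained the classical arcsine law from every initial point when the orbits are conjugate to centered random walks. Random walks on $\mathbb Z$ perturbed on a finite set are surveyed in \cite{Pil}. All of these limit laws for random systems rest on an exact random walk structure.

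Here we show that the order of the interval is enough. The chance of starting a long excursion is an average of a monotone function, and the ergodic theorem holds uniformly over bounded monotone functions. Long excursions therefore become asymptotically independent, with no regeneration, mixing or smoothness assumption.

\subsection{Main results: random dynamics with monotone ends}

Let $T$ be a jointly measurable random map of $I=(0,1)$ into itself, and let $T_1,T_2,\dots$ be independent copies of $T$. The orbit $X_n=X_n^x=T_n\circ\dots\circ T_1(x)$ is a Markov chain. We write $P$ for its kernel, and $\PP_x$, $\PP_\nu$ for its law when started from a point $x$ or a measure $\nu$.

\begin{definition}
Let $Y\ni\frac12$ be an interval with closure in $I$, and let $A^-$ and $A^+$ be the left and right components of $I\setminus Y$. We call $Y$ a \emph{core} if there are nonrandom $d_\pm\in A^\pm$ such that almost surely
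\begin{itemize}
\item[(M1)] $T$ is nondecreasing on $A^-$ and on $A^+$;
\item[(M2)] $T(A^-)\cap A^+=T(A^+)\cap A^-=\emptyset$;
\item[(M3)] $T(Y)\subset[d_-,d_+]$.
\end{itemize}
Put $\varphi=\inf\{n\ge1:X_n\in Y\}$ and $Q(y,\cdot)=\PP_y(\varphi<\infty,\,X_\varphi\in\cdot)$. A \emph{core measure} is an ergodic $Q$-invariant probability measure $\nu$ on $Y$ such that each neighborhood of $0$, and each neighborhood of $1$, is visited with positive $\PP_\nu$-probability.
\end{definition}

For instance, choose $T$ with arbitrary probabilities among finitely many Borel maps $f$ which are nondecreasing near $0$ and near $1$, satisfy $f(0+)=0$ and $f(1-)=1$, and send compact subsets of $I$ into compact subsets of $I$. Then every sufficiently large $Y$ is a core.

Let $\varphi^\pm=\#\{0<n<\varphi:X_n\in A^\pm\}$. A core measure defines a measure on $I$ and \emph{wandering rates} by
\[
\mu(B)=\EE_\nu\sum_{n=0}^{\varphi-1}1_B(X_n),\qquad w_N^\pm=\EE_\nu[\varphi^\pm\wedge N],\qquad w_N=w_N^++w_N^-.
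\]
We study the occupation times
\[
S_N(x)=\#\{0\le n<N:X_n^x\ge\tfrac12\},\qquad L_N(x)=\#\{0\le n<N:X_n^x\in Y\}.
\]
Lamperti's laws $\Lambda_{\alpha,\beta}$, and the occupation time $Z$ and local time $\ell$ of a skew Bessel process, are recalled in Section \ref{s:recall}.

\begin{theorem}\label{thm:A}
Let $\nu$ be a core measure with $\EE_\nu\varphi=\infty$. The following hold for $\mu$-almost every $x$.
\begin{itemize}
\item[(a)] $S_N(x)/N$ converges in distribution if and only if $\beta=\lim w_N^+/w_N$ exists and, in case $0<\beta<1$, the sequence $w_N$ is regularly varying with index $1-\alpha$ for some $\alpha\in[0,1]$. The limit is then $\Lambda_{\alpha,\beta}$.
\item[(b)] If this condition holds with $\alpha,\beta\in(0,1)$, then in the Skorokhod space
\[
\Big(\frac{S_{\lfloor Nt\rfloor}(x)}N,\ \frac{\Gamma(2-\alpha)w_N}{N}L_{\lfloor Nt\rfloor}(x)\Big)_{t\ge0}\tod(Z(t),\ell(t))_{t\ge0}.
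\]
\end{itemize}
\end{theorem}

Both the assumption that $\nu$ exists and the exceptional null set can be removed under the following condition.
\begin{itemize}
\item[(H)] $T$ is almost surely continuous and nondecreasing on $I$, and $\PP(T(x)<x)>0$ and $\PP(T(x)>x)>0$ for every $x\in I$.
\end{itemize}

\begin{theorem}\label{thm:B}
Let $T$ have a core $Y$ and satisfy \textup{(H)}.
\begin{itemize}
\item[(i)] If some orbit avoids $Y$ with positive probability, then for every $x$ the sequence $S_N(x)/N$ converges almost surely, with limit in $\{0,1\}$. Otherwise a core measure exists.
\item[(ii)] If $\nu$ is a core measure and $\EE_\nu\varphi<\infty$, then $S_N(x)/N\to\mu([\frac12,1))/\mu(I)$ almost surely for every $x$.
\item[(iii)] If $\nu$ is a core measure and $\EE_\nu\varphi=\infty$, then Theorem \ref{thm:A}\textup{(a)}, and the convergence of the first coordinate in \textup{(b)}, hold with $x$ replaced by any $I$-valued random variable $\Theta$. It may be constant, and it may depend on the maps $T_n$.
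\end{itemize}
\end{theorem}

Finally, we compute the wandering rates for nonlinear maps with zero Lyapunov exponents.
\begin{itemize}
\item[(N)] There are random variables $\lambda_\pm>0$, with $\log\lambda_\pm$ bounded, centered and of variance $\sigma_\pm^2>0$, such that for all small $x>0$, almost surely,
\begin{equation}\label{eq:N}
|T(x)-\lambda_-x|\le x\,\omega(x),\qquad|1-T(1-x)-\lambda_+x|\le x\,\omega(x).
\end{equation}
Here $\omega:(0,1]\to[0,\infty)$ is nonrandom and nondecreasing, and satisfies the Dini condition $\int_0^1\omega(x)\,dx/x<\infty$.
\end{itemize}

\begin{theorem}\label{thm:C}
Let $T$ have a core and satisfy \textup{(N)}. For every core measure $\nu$ the limits
\[
c_-=\lim_{\delta\downarrow0}|\log\delta|\,\PP_\nu\Big(\min_{n<\varphi}X_n\le\delta\Big),\qquad
c_+=\lim_{\delta\downarrow0}|\log\delta|\,\PP_\nu\Big(\max_{n<\varphi}X_n\ge1-\delta\Big)
\]
exist in $(0,\infty)$, and $w_N^\pm\sim(c_\pm/\sigma_\pm)\sqrt{8N/\pi}$. Hence Theorem \ref{thm:A} applies with $\alpha=\frac12$, and for $\mu$-almost every $x$,
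\begin{equation}\label{eq:arcsine}
\frac{S_N(x)}N\tod\frac{b\,dy}{\pi\sqrt{y(1-y)}\,(b^2y+1-y)},\qquad b=\frac{c_-\sigma_+}{c_+\sigma_-}.
\end{equation}
If \textup{(H)} also holds, then a core measure exists, and \eqref{eq:arcsine} holds for every deterministic or random initial point in $I$.
\end{theorem}

\begin{remark}
Integration in $x$ gives the same limits for independent initial points whose law is absolutely continuous with respect to $\nu$, which is the mode of convergence in \cite{NNTY}. The second coordinate in Theorem \ref{thm:A}(b) is a functional Darling--Kac law. We do not cover unbounded jumps out of the core, which occur in the original example of \cite{HY} and are allowed in \cite{BC}.
\end{remark}

\subsection{Examples}

The three propositions below are proved in Section \ref{s:ex}.

\subsubsection{Linear ends}\label{ss:linear}
In \cite{NNTY}, $T$ equals $f_0$ or $f_1$ with probability $\frac12$, and $Y=[\frac c2,1-\frac c2)$ with $0<c\le\frac12$. One has $f_0(x)=x/2$ on $(0,c)$ and $f_1(x)=2x$ on $(0,\frac c2)$, with the mirror formulas near $1$. The random map $T_{\rm core}$ of $Y$ applies $f_1$ on $I_1^-=[\frac c2,c)$, $f_0$ on $I_1^+=[1-c,1-\frac c2)$, and $T$ elsewhere. Let $P_{\rm core}$ be its kernel.

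An excursion into $A^\pm$ is a simple random walk which starts from $I_1^\pm$ and ends at its starting point. Hence
\[
Q-\mathrm{Id}=g^{-1}(P_{\rm core}-\mathrm{Id}),\qquad g=1+1_{I_1^-\cup I_1^+}.
\]
So $\nu\propto g\nu_0$ is a bijection between core measures $\nu$ and ergodic $P_{\rm core}$-invariant probabilities $\nu_0$ with $\nu_0(I_1^-)\nu_0(I_1^+)>0$. By the ergodic theorem, ergodicity of $\nu_0$ is equivalent to the annealed metrical transitivity assumed in \cite{NNTY}. The first passage asymptotics of the simple random walk give $w_N^\pm\sim\nu(I_1^\pm)\sqrt{2N/\pi}$. Thus Theorem \ref{thm:A} contains \cite[Theorem 1.2]{NNTY}, with
\[
\beta=\frac{\nu_0(I_1^+)}{\nu_0(I_1^-)+\nu_0(I_1^+)}.
\]
(The numerator is printed there as $\nu_0(I_1^-)$, which is the value for the time spent below $\frac12$.)

\subsubsection{Gharaei--Homburg maps}
Let $T$ be chosen among finitely many increasing $C^{1+\epsilon}$ diffeomorphisms of $[0,1]$ satisfying (H). Suppose that $\log T'(0)$ and $\log T'(1)$ are centered and that neither vanishes identically. Then \eqref{eq:arcsine} holds from every initial point. This answers the question in \cite[Remark 1.7]{NNTY}.

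The piecewise linear Gharaei--Homburg maps of \cite{NNTY} also satisfy (H) and (N). They therefore have a core measure, which by Section \ref{ss:linear} settles one half of \cite[Problem 1.8]{NNTY}. The Dini condition cannot be relaxed:

\begin{proposition}\label{p:sharp}
Let $\omega:(0,1]\to[0,\infty)$ be nondecreasing with $\int_0^1\omega(x)\,dx/x=\infty$. There are two $C^1$ diffeomorphisms of $[0,1]$ whose equiprobable choice satisfies \textup{(H)} and \eqref{eq:N}, with $\lambda_\pm$ uniform on $\{\frac12,2\}$, and for which $S_N(x)/N$ converges in distribution for no $x\in I$.
\end{proposition}

\subsubsection{Generalized Hata--Yano maps}
Let $0<\delta\le\frac16$. Put $f_0(x)=x/2$ for $x<\frac12+\delta$ and $f_0(x)=2x-1$ otherwise. Put $f_1(x)=2x$ for $x<\frac12-\delta$ and $f_1(x)=(x+1)/2$ otherwise. With equal probabilities, the orbit of $\frac12$ is a simple random walk on $\{2^{-n},1-2^{-n}:n\ge1\}$. The normalized restriction to $Y$ of the counting measure is a core measure with $\beta=\frac12$. This settles the other half of \cite[Problem 1.8]{NNTY}.

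For $\delta\le\frac1{14}$, the orbit of $\frac17$ is another irreducible recurrent chain. Its invariant measure has mass $2$ at $2^{-n}/7$, and mass $1$ at $\frac27$ and at $1-3\cdot2^{-n}/7$, for $n\ge0$. It gives $\beta=\frac13$. So without (H) the limit can depend on the initial point.

\subsubsection{Parabolic ends}
Every exponent $\alpha\in(0,1)$ occurs for polynomial diffeomorphisms.

\begin{proposition}\label{p:par}
Let $0<\alpha<1$, let $a>0$ be small, and let
\[
T(x)=x\pm a\,x^2(1-x)^2+(\alpha+\tfrac12)a^2x^3(1-x)^3(1-2x)
\]
with a fair random sign. Then $S_N(x)/N\tod\Lambda_{\alpha,1/2}$ for every $x\in I$.
\end{proposition}

\subsubsection{Symmetric random homeomorphisms}
For the random walks studied in \cite{DKNP}, no regularity at the endpoints is needed.

\begin{proposition}\label{p:sym}
Let $T$ be chosen, with positive probabilities, among finitely many increasing homeomorphisms of $I$ with no common fixed point. If $T^{-1}$ has the same law as $T$, then $S_N(x)/N\tod\Lambda_{1/2,1/2}$ for every $x\in I$.
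\end{proposition}

\subsubsection{Problem}
Our comparison of orbits controls $S_N$ but not $L_N$, so the following remains open here.
\begin{problem}
Under (H) and (N), does $L_N(x)/\sqrt N$ converge in distribution for every $x\in I$?
\end{problem}

\section{Lamperti's laws and Karamata's theorem}\label{s:recall}

For $\alpha,\beta\in[0,1]$ there is a probability measure $\Lambda_{\alpha,\beta}$ on $[0,1]$, of mean $\beta$, such that
\begin{equation}\label{eq:Lam}
\int\frac{\Lambda_{\alpha,\beta}(dy)}{py+q(1-y)}=\frac{\beta p^{\alpha-1}+(1-\beta)q^{\alpha-1}}{\beta p^\alpha+(1-\beta)q^\alpha}\qquad(p,q>0);
\end{equation}
see \cite{Lam58,Wat}. It is the point mass at $\beta$ if $\alpha=1$ or $\beta\in\{0,1\}$, and a Bernoulli law if $\alpha=0$. For $\alpha=\frac12$ and $0<\beta<1$ it is the law in \eqref{eq:arcsine} with $b=(1-\beta)/\beta$.

For $\alpha,\beta\in(0,1)$ let $\xi^\pm$ be independent stable subordinators with
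\[
\EE e^{-p\xi^+(r)}=e^{-r\beta p^\alpha},\qquad\EE e^{-q\xi^-(r)}=e^{-r(1-\beta)q^\alpha},
\]
and put $\xi=\xi^++\xi^-$. Since $\xi$ is strictly increasing, $\ell(t)=\inf\{r:\xi(r)>t\}$ is continuous. Since $\xi^\pm$ have no common jumps, there is a unique nondecreasing $1$-Lipschitz function $Z$ with $Z(\xi(r))=\xi^+(r)$ for all $r\ge0$. These are a local time at zero and the positive occupation time of a skew Bessel process of dimension $2-2\alpha$ \cite{BPY,Wat}.

We use two classical facts; see \cite[XIII.5 and VIII.8]{Feller}.

\begin{theorem}\label{thm:K}
\textup{(1)} Let $u_n\ge0$, $\varrho\ge0$, and let $l$ be slowly varying. Then $\sum_nu_ne^{-sn}\sim s^{-\varrho}l(1/s)$ as $s\downarrow0$ if and only if $\sum_{n<N}u_n\sim N^\varrho l(N)/\Gamma(1+\varrho)$.

\textup{(2)} A positive monotone function $\psi$ is regularly varying at $0$ if $\psi(p/N)/\psi(1/N)$ has a finite positive limit for every $p>0$.
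\end{theorem}

Given a core measure, define
\[
\psi_\pm(s)=\EE_\nu[1-e^{-s\varphi^\pm}]=(1-e^{-s})\sum_{n\ge0}e^{-sn}\PP_\nu(\varphi^\pm>n).
\]
These functions are increasing and concave, and tend to $0$ as $s\downarrow0$. Indeed, invariance of $\nu$ forces $\varphi<\infty$ almost surely. We have
\begin{equation}\label{eq:concave}
p\wedge1\le\frac{\psi_\pm(ps)}{\psi_\pm(s)}\le p\vee1,\qquad\frac{w_N^\pm}{2N}\le\psi_\pm(1/N)\le\frac{w_N^\pm}N.
\end{equation}
By Theorem \ref{thm:K}(1), $\psi_\pm$ is regularly varying with index $\alpha\in[0,1]$ exactly when $w_N^\pm$ is so with index $1-\alpha$, and then
\begin{equation}\label{eq:taub}
N\psi_\pm(1/N)\sim\Gamma(2-\alpha)\,w_N^\pm.
\end{equation}

\section{Core measures}

Let $\tau=\inf\{n\ge0:X_n\in Y\}$. By (M2), an orbit starting in $A^\pm$ stays there until time $\tau$. By (M1), two orbits starting in $A^+$ and driven by the same maps keep their order until the lower one enters $Y$. In particular $\tau$ is nondecreasing in the initial point on $A^+$. The mirror statements hold on $A^-$. We refer to these facts as \emph{comparison}.

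Let $0\le t_0<t_1<\cdots$ be the times of the visits to $Y$, and put $Y_k=X_{t_k}$. For a core measure $\nu$ set
\[
D_k=\sup_J\Big|\frac1k\sum_{j<k}P(Y_j,J)-\nu P(J)\Big|,
\]
where $J$ ranges over the subintervals of $I$. Call $x$ \emph{typical} if, $\PP_x$-almost surely, all $t_k$ are finite, $D_k\to0$, $t_k/k\to\EE_\nu\varphi$ and $S_{t_k}/k\to\mu([\frac12,1))$. The last two limits may be infinite.

\begin{lemma}\label{l:typ}
The measure $\mu$ charges every neighborhood of $0$ and of $1$, and $\mu$-almost every point is typical.
\end{lemma}

\begin{proof}
Under $\PP_\nu$ the successive excursions from $Y$ form a stationary sequence. A set visited with positive probability is therefore visited with positive probability by the first excursion. This is the first claim.

The sequence is also ergodic. Indeed, for an invariant event $B$ the function $y\mapsto\PP_y(B)$ is $Q$-invariant, hence $\nu$-a.e.\ constant, and the constant is $0$ or $1$ by martingale convergence. Birkhoff's theorem gives the limits of $t_k/k$ and $S_{t_k}/k$. It also gives $k^{-1}\sum_{j<k}P(Y_j,J)\to\nu P(J)$ for all $J=(0,y)$ and $J=(0,y]$ with $y$ rational or an atom of $\nu P$. As in the Glivenko--Cantelli theorem, this implies $D_k\to0$.

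The event in the definition of a typical point is unchanged by deleting the first point of the orbit. So $\nu P^n$-almost every point is typical for each $n$. Finally, $\mu\le\sum_n\nu P^n$.
\end{proof}

The construction in the next lemma goes back to Lin \cite{Lin}; see \cite{BB,DKNP} for its use with random maps.

\begin{lemma}\label{l:exist}
Let $T$ have a core and satisfy \textup{(H)}.
\begin{itemize}
\item[(1)] From any point, each neighborhood of $0$ and of $1$ is reached with positive probability. For each compact $C\subset I$ there are $n$ and $\delta>0$ with $\PP_x(\tau\le n)\ge\delta$ on $C$.
\item[(2)] If $\PP_x(\tau<\infty)=1$ for all $x$, then a core measure exists.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $y$ be the essential supremum of $\sup_nX_n^x$, and suppose $y<1$. By (H) there is $y'<y$ with $\PP(T(y')>y)>0$. The orbit exceeds $y'$ with positive probability, and hence, by monotonicity, it exceeds $y$ with positive probability. This is a contradiction. The endpoint $0$ is treated in the same way. By (M2) we get $\PP_x(\tau<\infty)>0$ for every $x$, and comparison makes this uniform on compact sets.

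(2) Fix $x\in Y$ and put $m_N=\sum_{k<N}P^k(x,\cdot)/\sum_{k<N}P^k(x,Y)$. The denominators diverge. By (1), each compact $C$ satisfies
\begin{equation}\label{eq:acc}
\delta1_C\le\sum_{j=0}^nP^j1_Y
\end{equation}
for some $n$ and $\delta>0$, so $m_N(C)$ is bounded. Let $m$ be a vague limit along a subsequence. Then $m(\overline Y)\ge1$. For continuous compactly supported $f\ge0$, the function $Pf$ is continuous, and so $m(Pf)\le\liminf m_N(Pf)=m(f)$ along that subsequence. Thus $mP\le m$, and \eqref{eq:acc} with $C=\overline Y$ gives $0<m(Y)<\infty$.

Write $m_Y=m|_Y$. Induction on $n$, using $mP\le m$, gives
\[
m\ge\sum_{k=0}^n\PP_{m_Y}(X_k\in\cdot,\ \varphi>k).
\]
Letting $n\to\infty$, applying $P$ and restricting to $Y$, we obtain $m_Y\ge m_YQ$. The total masses agree, so equality holds. The ergodic decomposition of $m_Y/m(Y)$ provides an ergodic $Q$-invariant probability, which is a core measure by (1).
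\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

\subsection{Asymptotic independence of excursions}

In this subsection $\nu$ is a core measure with $\EE_\nu\varphi=\infty$, and the initial point $x$ is typical. For $y\in Y$ put $\phi_s^\pm(y)=\EE_y[1-e^{-s\varphi^\pm}]$ if $s>0$, and $\phi_0^\pm=0$. The following estimate is uniform in $s$. It plays the role that compactness of entrance densities plays in \cite{Zw}.

\begin{lemma}\label{l:unif}
There is a constant $C$ such that for all $s\ge0$ and $k\ge1$,
\[
\sup_Y\phi_s^\pm\le C\psi_\pm(s),\qquad\Big|\sum_{j<k}\phi_s^\pm(Y_j)-k\psi_\pm(s)\Big|\le CkD_k\psi_\pm(s).
\]
\end{lemma}

\begin{proof}
We treat the sign $+$ and $s>0$. By comparison,
\begin{equation}\label{eq:us}
u_s(y)=1_{A^+}(y)\,\EE_y[1-e^{-s\tau}]
\end{equation}
is nondecreasing on $I$. On $Y$ we have $\phi_s^+=Pu_s$, so by (M3)
\[
\phi_s^+(y)=\int_0^{u_s(d_+)}P(y,\{u_s>r\})\,dr.
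\]
The sets $\{u_s>r\}$ are intervals, and $\psi_+(s)=\nu(\phi_s^+)$. Both bounds therefore hold with $u_s(d_+)$ in place of $C\psi_+(s)$. By Lemma \ref{l:typ}, the first excursion reaches $[d_+,1)$ with some $\PP_\nu$-probability $\kappa>0$. The strong Markov property gives $\psi_+(s)\ge\kappa\,u_s(d_+)$.
\end{proof}

Let $U_k^\pm$ be the time spent in $A^\pm$ before $t_k$, so that $t_k=k+U_k^++U_k^-$. Put
\[
a_N=\frac1{\psi_+(1/N)+\psi_-(1/N)},\qquad\xi_N^\pm(r)=\frac{U^\pm_{\lfloor a_Nr\rfloor}}N.
\]
Then $a_N\to\infty$, and $a_N/N\to0$ because $w_N\to\infty$. Also $\xi_N^\pm(0)\le t_0/N\to0$ almost surely. The next proof uses the standard method of conditional Laplace transforms for dependent arrays; compare \cite{DR} and \cite[Chapter VIII]{JS}.

\begin{lemma}\label{l:dec}
Let $0=r_0<\dots<r_m$ and $p_i,q_i\ge0$, and define
\begin{align*}
W_N&=\exp\Big(-\sum_{i=1}^m\big\{p_i[\xi_N^+(r_i)-\xi_N^+(r_{i-1})]+q_i[\xi_N^-(r_i)-\xi_N^-(r_{i-1})]\big\}\Big),\\
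\overline W_N&=\exp\Big(-a_N\sum_{i=1}^m(r_i-r_{i-1})[\psi_+(p_i/N)+\psi_-(q_i/N)]\Big).
\end{align*}
Then $\EE_xW_N-\overline W_N\to0$.
\end{lemma}

\begin{proof}
For $\lfloor a_Nr_{i-1}\rfloor\le j<\lfloor a_Nr_i\rfloor$ put $\epsilon_j=\phi^+_{p_i/N}(Y_j)+\phi^-_{q_i/N}(Y_j)$. The excursion starting at $t_j$ contributes one factor to $W_N$. It meets at most one of $A^\pm$, so this factor has conditional mean $1-\epsilon_j$ given the orbit up to $t_j$.

By Lemma \ref{l:unif} and \eqref{eq:concave}, $\epsilon_j\le C'/a_N$ with $C'$ nonrandom. For large $N$, the product $\Pi_N=\prod_j(1-\epsilon_j)$ is thus bounded below by a positive constant, and successive conditioning gives $\EE_x[W_N/\Pi_N]=1$. We have $\sum_j\epsilon_j^2\to0$. The second bound in Lemma \ref{l:unif}, together with $D_k\to0$, gives $\sum_j\epsilon_j+\log\overline W_N\to0$ almost surely. Hence $\overline W_N/\Pi_N\to1$ boundedly, and
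\[
|\EE_xW_N-\overline W_N|=\big|\EE_x[W_N(1-\overline W_N/\Pi_N)]\big|\to0.\qedhere
\]
\end{proof}

Write $Z_N(t)=S_{\lfloor Nt\rfloor}/N$ and $V_N^\pm(t)=N^{-1}\int_0^{Nt}1_{A^\pm}(X_{\lfloor u\rfloor})\,du$. Since $t_k/k\to\infty$, we have $L_N/N\to0$. So almost surely, locally uniformly in $t$,
\begin{equation}\label{eq:neg}
Z_N(t)-V_N^+(t)\to0,\qquad t-V_N^+(t)-V_N^-(t)\to0.
\end{equation}

\begin{lemma}\label{l:lap}
For $p,q>0$ let $b_N(p,q)=\psi_+(p/N)/[\psi_+(p/N)+\psi_-(q/N)]$. Then
\begin{equation}\label{eq:lap}
\int_0^\infty\EE_x\big[e^{-pZ_N(t)-q(t-Z_N(t))}\big]\,dt=\frac{b_N(p,q)}p+\frac{1-b_N(p,q)}q+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:concave} it suffices to argue along subsequences on which $a_N\psi_+(p/N)$ and $a_N\psi_-(q/N)$ converge. Their limits $\rho_+$ and $\rho_-$ are finite, and $\rho_++\rho_->0$. Take standard exponential variables $\mathbf e_\pm$, independent of each other and of the orbit, and set
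\[
K^+=\inf\{k:pU_k^+>N\mathbf e_+\},\qquad K^-=\inf\{k:qU_k^->N\mathbf e_-\}.
\]
By Lemma \ref{l:dec},
\[
\PP_x(K^+>a_Nr,\ K^->a_Nr')=\EE_xe^{-p\xi_N^+(r)-q\xi_N^-(r')}\to e^{-\rho_+r-\rho_-r'}.
\]
So $K^\pm/a_N$ converge jointly to independent exponential variables with rates $\rho_\pm$, where rate $0$ means the value $\infty$. The limits are almost surely distinct. Therefore $\PP_x(K^+<K^-)=b_N+o(1)$ and $\PP_x(K^-<K^+)=1-b_N+o(1)$.

By (M2), $K^+<K^-$ means that $pV_N^+$ exceeds $\mathbf e_+$ before $qV_N^-$ exceeds $\mathbf e_-$. Conditioning on the orbit gives
\[
\frac{\PP_x(K^+<K^-)}p+\frac{\PP_x(K^-<K^+)}q=\EE_x\int_0^\infty e^{-pV_N^+-qV_N^-}\,d(V_N^++V_N^-).
\]
The part of the last integral beyond time $t$ is at most $(p\wedge q)^{-1}e^{-(p\wedge q)(V_N^+(t)+V_N^-(t))}$. The measure $dt-d(V_N^++V_N^-)$ is nonnegative, and by \eqref{eq:neg} its mass on bounded intervals tends to zero. By \eqref{eq:neg} and bounded convergence, the expectation differs by $o(1)$ from the left side of \eqref{eq:lap}.
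\end{proof}

\subsection{The end of the proofs}

From \eqref{eq:lap} we obtain part (a) along the lines of \cite{Lam58,Wat}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $x$ be typical, and assume the condition in (a). By \eqref{eq:taub} if $0<\beta<1$, and by \eqref{eq:concave} if $\beta\in\{0,1\}$, the right side of \eqref{eq:lap} converges to \eqref{eq:Lam}. Taking $p=q+\lambda$, we get for all $q,\lambda>0$
\[
\int_0^\infty e^{-qt}\,\EE_xe^{-\lambda Z_N(t)}\,dt\to\int_0^\infty e^{-qt}\int e^{-\lambda ty}\Lambda_{\alpha,\beta}(dy)\,dt.
\]
The functions $t\mapsto\EE_xe^{-\lambda Z_N(t)}$ are monotone and uniformly bounded. By Helly's theorem and uniqueness of Laplace transforms, they converge for each $t>0$ to the continuous function $\int e^{-\lambda ty}\Lambda_{\alpha,\beta}(dy)$. The case $t=1$ is the required convergence.

Conversely, suppose that $S_N(x)/N$ converges in distribution to $W$. Then $Z_N(t)$ converges in distribution to $tW$, and the left side of \eqref{eq:lap} tends to $\EE[1/(pW+q(1-W))]$. Take $p\ne q$. If $W=0$ a.s.\ or $W=1$ a.s., then $b_N(p,q)$ tends to $0$ or $1$ respectively, and so does $w_N^+/w_N$ by \eqref{eq:concave}.

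Otherwise the expectation lies strictly between $1/p$ and $1/q$. So $\psi_+(p/N)/\psi_-(q/N)$ has a finite positive limit whenever $p\ne q$. Taking quotients, the same is true of $\psi_\pm(p/N)/\psi_\pm(1/N)$ for every $p$, and then of $\psi_+(1/N)/\psi_-(1/N)$. By Theorem \ref{thm:K}(2), $\psi_+$ and $\psi_-$ are regularly varying with a common index $\alpha$, which lies in $[0,1]$ by \eqref{eq:concave}. Now \eqref{eq:taub} gives the condition in (a).

For (b), note that $a_N\psi_+(p/N)\to\beta p^\alpha$ and $a_N\psi_-(q/N)\to(1-\beta)q^\alpha$. By Lemma \ref{l:dec}, the finite-dimensional distributions of $(\xi_N^+,\xi_N^-)$ converge to those of $(\xi^+,\xi^-)$. By \eqref{eq:neg} we may replace $Z_N$ by $V_N^+$. By Skorokhod's representation, with a separate copy of the orbit for each $N$, we may assume $\xi_N^\pm(r)\to\xi^\pm(r)$ almost surely for all rational $r\ge0$. For these $r$,
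\[
t_{\lfloor a_Nr\rfloor}/N\to\xi(r),\qquad V_N^+(t_{\lfloor a_Nr\rfloor}/N)=\xi_N^+(r)\to\xi^+(r).
\]
The functions $V_N^+$ are nondecreasing and $1$-Lipschitz. Any locally uniform limit point $V$ satisfies $V\circ\xi=\xi^+$ on the rationals, and hence everywhere by right continuity. So $V=Z$.

Since $L_n\le k$ is equivalent to $t_k\ge n$, and $\xi$ is strictly increasing, we also have $L_{\lfloor Nt\rfloor}/a_N\to\ell(t)$. This convergence is locally uniform, because the functions are monotone and $\ell$ is continuous. Finally, $1/a_N\sim\Gamma(2-\alpha)w_N/N$ by \eqref{eq:taub}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) Suppose $\PP_y(\tau=\infty)>0$, say with $y\in A^+$. By Lemma \ref{l:exist}(1), $\PP(X_n^{\inf Y}\ge y)>0$ for some $n$. By monotonicity, the probability of avoiding $Y$ from time $n$ on is bounded away from zero over all initial points in $Y$. Hence every orbit visits $Y$ finitely often, almost surely, and eventually stays in one of $A^\pm$. If there is no such $y$, apply Lemma \ref{l:exist}(2).

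(ii) For typical points the claim is immediate, since $\mu(I)=\EE_\nu\varphi$ and $t_{k+1}/t_k\to1$. By Lemma \ref{l:typ} every point lies between two typical points, and $S_N$ is nondecreasing in the initial point.

(iii) Let $x<x'$ be typical. The difference $S_n(x')-S_n(x)$ is nonnegative and nondecreasing in $n$. Apply \eqref{eq:lap} with $(p,q)=(2,1)$ to both points and subtract. The main terms on the right cancel, so
\begin{align*}
o(1)&=\int_0^\infty e^{-t}\,\EE\big[e^{-S_{\lfloor Nt\rfloor}(x)/N}-e^{-S_{\lfloor Nt\rfloor}(x')/N}\big]\,dt\\
&\ge\frac{\EE[S_N(x')-S_N(x)]}N\int_1^\infty e^{-2t}\,dt.
\end{align*}
On the event $\{x\le\Theta\le x'\}$, for every integer $m\ge1$,
\[
\max_{n\le mN}|S_n(\Theta)-S_n(x)|\le S_{mN}(x')-S_{mN}(x),
\]
and the right side is $o(N)$ in probability. By Lemma \ref{l:typ}, this event can be given probability arbitrarily close to $1$. Hence, for any fixed typical $x_0$, we have $\max_{n\le mN}|S_n(\Theta)-S_n(x_0)|=o(N)$ in probability. The claims follow from those for $x_0$.
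\end{proof}

\section{Proof of Theorem \ref{thm:C}}

\subsection{Excursions near one endpoint}

We work on $A^+$; the other end is symmetric. Fix an increasing homeomorphism of $A^+$ onto an unbounded subinterval of $[0,\infty)$. We call the image of a point its \emph{level}, and identify the two. Consider the following condition.
\begin{itemize}
\item[(E)] For all large $z$, the map $T$ sends level $z$ to a level $z+\Delta(z)$, where
\[
|\Delta(z)|\le M,\qquad v(z):=\EE\Delta(z)^2\to\sigma^2>0,\qquad\Big|\frac{2\EE\Delta(z)}{v(z)}-\gamma(z)\Big|\le\varepsilon(z).
\]
Here $M$ is a constant, $\varepsilon$ is nonincreasing and integrable on $[0,\infty)$, and $\gamma\in C^1[1,\infty)$ satisfies $\gamma'(z)=O(z^{-2})$ and $z\gamma(z)\to1-2\alpha$ with $0<\alpha<1$.
\end{itemize}
Let $\tau_R$ be the first time at a level $\ge R$, and put
\[
\pi(R)=\PP_\nu(\tau_R<\varphi),\qquad h(z)=\int_1^z\exp\Big(-\int_1^y\gamma\Big)dy.
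\]
The function $h$ is regularly varying with index $2\alpha$, and $h(z)\sim zh'(z)/(2\alpha)$.

\begin{proposition}\label{p:tail}
Let $T$ have a core and satisfy \textup{(E)}.
\begin{itemize}
\item[(1)] There is a level $z_0$ below which every orbit starting in $A^+$ falls almost surely.
\item[(2)] For every core measure, $c=\lim_{R\to\infty}h(R)\pi(R)$ exists in $(0,\infty)$, and
\[
\psi_+(s)\sim\frac{c\,C_\alpha}{h(\sigma/\sqrt{2s})}\quad(s\downarrow0),\qquad C_\alpha=\frac{\Gamma(1-\alpha)}{4^\alpha\,\Gamma(1+\alpha)}.
\]
\end{itemize}
\end{proposition}

The proof uses Lamperti's method of Lyapunov functions \cite{Lam60}; see also \cite{DKW} for almost harmonic functions such as $h$. Comparison takes the place of irreducibility.

\begin{proof}
\emph{Step 1: exit probabilities.} Put $\mathcal Lg(z)=\EE g(z+\Delta(z))-g(z)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
\mathcal Lg(z)=\frac{v(z)}2\Big(g''(z)+\frac{2\EE\Delta(z)}{v(z)}g'(z)\Big)+O\Big(\sup_{|y-z|\le M}|g'''(y)|\Big).
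\end{equation}
Note that $z\varepsilon(z)\to0$. Fix a smooth probability density $\chi$ supported in $(\frac12,1)$, and let $\eta(z)=z^{-3/2}+\int\varepsilon(zt)\chi(t)\,dt$. This function is smooth and integrable on $[1,\infty)$. It satisfies $\eta\ge\varepsilon+z^{-3/2}$, $\eta=o(1/z)$ and $\eta'=O(z^{-2})$. Define
\[
h_i(z)=\int_1^zh'(y)\exp\Big((-1)^i\int_y^\infty\eta\Big)dy\qquad(i=1,2).
\]
Then $h_i\sim h$, $h_1''=(\eta-\gamma)h_1'$, $h_2''=-(\eta+\gamma)h_2'$ and $h_i'''=O(z^{-2}h_i')$. Also $\mathcal L(z^2)=2z\EE\Delta+v\to(2-2\alpha)\sigma^2$. By \eqref{eq:taylor} we can choose $z_0\ge M+1$ such that, for $z\ge z_0$, the bounds in (E) hold and
\begin{equation}\label{eq:lyap}
\mathcal Lh_1\ge0\ge\mathcal Lh_2,\qquad\mathcal L(z^2)\ge(1-\alpha)\sigma^2.
\end{equation}
The last inequality shows that the exit time from $[z_0,R)$ has finite mean. Let $\tau_*$ be the first time below $z_0$. Optional stopping gives, for $z_0\le z<R$,
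\begin{equation}\label{eq:exit}
\frac{h_1(z)-h_1(z_0)}{h_1(R+M)}\le\PP_z(\tau_R<\tau_*)\le\frac{h_2(z)}{h_2(R)}.
\end{equation}
Letting $R\to\infty$ proves (1).

\emph{Step 2: heights of excursions.} From now on $R$ is large. By (M1)--(M3) and (E), an orbit starting below level $R$ is in $[R,R+M]$ at time $\tau_R$. We have $\pi(R)>0$ by Lemma \ref{l:typ}, and $\pi(R)\to0$ since $\varphi<\infty$. For $z\le z_0$, comparison and the strong Markov property at $\tau_{z_0}$ give $\pi(R)\ge\pi(z_0)\PP_z(\tau_R<\tau)$. Consequently, for $z\ge z_0$,
\begin{equation}\label{eq:err}
0\le\PP_z(\tau_R<\tau)-\PP_z(\tau_R<\tau_*)\le\pi(R)/\pi(z_0).
\end{equation}
Apply the strong Markov property at $\tau_R$, and then \eqref{eq:exit} and \eqref{eq:err} with $R'$ in place of $R$. As $R\to\infty$, uniformly in $R'>R+M$,
\[
\pi(R')=\pi(R)\Big((1+o(1))\frac{h(R)}{h(R')}+O(\pi(R'))\Big).
\]
Since $\pi(R)\to0$, this says that $h(R')\pi(R')=(1+o(1))h(R)\pi(R)$. By Cauchy's criterion $\log(h\pi)$ converges, so $c$ exists in $(0,\infty)$.

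\emph{Step 3: time spent below $R$.} We claim that, with $C$ independent of $R$ and of $z<R$,
\begin{equation}\label{eq:time}
\EE_z[\tau\wedge\tau_R]\le C\big(1+R^2\,\PP_z(\tau_R<\tau)\big).
\end{equation}
Since $\pi(z_0)>0$ and $\varphi<\infty$, some point of level at least $z_0$ reaches $Y$ with positive probability. By comparison there are $n$ and $\delta>0$ with $\PP_z(\tau\le n)\ge\delta$ for all $z\le z_0$. The mean time spent below $z_0$ before $\tau$ is therefore at most $n/\delta$, from any initial point. Let $g=z^2$ on $A^+$ and $g=0$ on $Y$. Then $Pg-g\ge-z_0^2$ at levels below $z_0$, while \eqref{eq:lyap} applies at the other levels. Dynkin's formula for $g$ up to time $\tau\wedge\tau_R$ gives \eqref{eq:time}.

\emph{Step 4: the return time from a high level.} Let $F(t)=2^{1-\alpha}t^\alpha K_\alpha(t)/\Gamma(\alpha)$, where $K_\alpha$ is the modified Bessel function. It decreases from $1$ to $0$ on $(0,\infty)$, and
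\[
F''+\frac{1-2\alpha}tF'=F,\qquad1-F(t)\sim C_\alpha t^{2\alpha}\quad(t\downarrow0).
\]
Put $\rho=\sigma/\sqrt{2s}$ and recall $u_s$ from \eqref{eq:us}. We claim that for fixed $t>0$, as $s\downarrow0$,
\begin{equation}\label{eq:bessel}
u_s(z)\to1-F(t)\quad\text{uniformly in }z\in[t\rho,t\rho+M].
\end{equation}
Take $0<t'<t\wedge1$ and $t''>t$, and let $\theta$ be the exit time from $[t'\rho,t''\rho)$. By \eqref{eq:taylor}, the function $g(z)=F(z/\rho)$ satisfies $\mathcal Lg=sg+o(s)$ uniformly on this interval. So $e^{-s}(g+\mathcal Lg)-g=o(s)$ there. Summing against $e^{-sn}$ gives
\[
\EE_z[e^{-s\theta}g(X_\theta)]=F(t)+o(1).
\]
On the other hand, $1-u_s(z)=\EE_z[e^{-s\theta}(1-u_s(X_\theta))]$.

By \eqref{eq:exit}, the exit is upward with probability at most $(t/t'')^{2\alpha}+o(1)$. At a downward exit point $y$ we have $g(y)\ge F(t')$. Moreover \eqref{eq:exit}--\eqref{eq:time} with $R=\sqrt{t'}\rho$ give
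\[
u_s(y)\le\PP_y(\tau_R<\tau)+s\,\EE_y[\tau\wedge\tau_R]\le(t')^\alpha+C\sigma^2t'+o(1).
\]
Therefore
\[
|1-u_s(z)-F(t)|\le(t/t'')^{2\alpha}+1-F(t')+(t')^\alpha+C\sigma^2t'+o(1).
\]
Letting $t'\downarrow0$ and $t''\uparrow\infty$ proves \eqref{eq:bessel}.

\emph{Step 5: conclusion.} Split the excursion at $\tau_R$, with $R=t\rho$. By \eqref{eq:time}, applied at time $1$,
\[
0\le\psi_+(s)-\EE_\nu[u_s(X_{\tau_R});\,\tau_R<\varphi]\le Cs\big(1+R^2\pi(R)\big).
\]
We have $h(\rho)\pi(t\rho)\to ct^{-2\alpha}$ by Step 2, and $sh(\rho)\to0$ since $\alpha<1$. By \eqref{eq:bessel}, every limit point of $h(\rho)\psi_+(s)$ as $s\downarrow0$ equals
\[
ct^{-2\alpha}(1-F(t))+O(t^{2-2\alpha}),
\]
with an implied constant independent of $t$. Now let $t\downarrow0$.
\end{proof}

\begin{lemma}\label{l:rec}
If $T$ has a core and satisfies \textup{(H)}, and \textup{(E)} holds at both ends, then a core measure exists and $\EE_\nu\varphi=\infty$.
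\end{lemma}

\begin{proof}
By Proposition \ref{p:tail}(1), an orbit that avoids $Y$ almost surely visits a fixed compact set infinitely often. By Lemma \ref{l:exist}(1), this event has probability zero. So Lemma \ref{l:exist}(2) gives a core measure. Proposition \ref{p:tail}(2) shows that $\psi_+(s)/s\to\infty$, whence $\EE_\nu\varphi=\infty$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:C}}

Use the level $z=-\log(1-x)$ on $A^+$ and $z=-\log x$ on $A^-$. By (N),
\[
\Delta(z)=-\log\lambda_\pm+O(\omega(e^{-z})),\qquad\int_0^\infty\omega(e^{-z})\,dz=\int_0^1\frac{\omega(x)}x\,dx<\infty.
\]
So (E) holds at both ends with $\gamma=0$, $\alpha=\frac12$ and $h(z)=z-1$. Since $C_{1/2}=1$, Proposition \ref{p:tail} gives the limits $c_\pm$ and $\psi_\pm(s)\sim c_\pm\sqrt{2s}/\sigma_\pm$. The asymptotics of $w_N^\pm$ follow from \eqref{eq:taub}, and \eqref{eq:arcsine} follows from Theorem \ref{thm:A}. Under (H), apply Lemma \ref{l:rec} and Theorem \ref{thm:B}(iii). \qed

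\section{Proofs for the examples}\label{s:ex}

\begin{proof}[Proof of Proposition \ref{p:sharp}]
By monotonicity, $\sum_j2^j\omega(e^{-2^j})=\infty$. Given $\delta>0$, we can therefore choose $\theta_j\to0$ with $|\theta_j|\le\delta2^j\omega(e^{-2^j})$ whose partial sums have lower limit $0$ and upper limit $1$. With $\chi$ as above, put
\[
\gamma(z)=\sum_{j\ge1}\theta_j2^{-j}\chi(2^{-j}z).
\]
Then $z\gamma(z)\to0$, $\gamma'=O(z^{-2})$ and $|\gamma(z)|\le\delta\|\chi\|_\infty\,\omega(e^{-z})$. The function $\int_1^z\gamma$ is bounded and has no limit.

Let $\sigma=\log2$. Define $f_0$ and $f_1$ near $0$ by $x/2$ and $2x$, and near $1$ by
\[
z\mapsto z\mp\sigma+\tfrac12\sigma^2\gamma(z),\qquad z=-\log(1-x).
\]
Since $\gamma,\gamma'\to0$, these germs are $C^1$ up to $1$, with derivatives $2$ and $\frac12$ there. Extend them to $C^1$ diffeomorphisms with $f_0(x)<x<f_1(x)$ on $I$. Then (H) holds, and so does \eqref{eq:N} if $\delta$ is small.

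At the right end $2\EE\Delta/v=\gamma+O(z^{-3})$, so (E) holds at both ends with $\alpha=\frac12$. By Lemma \ref{l:rec}, Proposition \ref{p:tail} and \eqref{eq:taub}, for some $C>0$,
\[
\frac{w_N^+}{w_N^-}\sim C\exp\int_1^{\sigma\sqrt{N/2}}\gamma.
\]
This has no limit in $[0,\infty]$, and Theorem \ref{thm:B}(iii) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:par}]
For small $a$ both maps are diffeomorphisms and (H) holds. Near $0$ write $T(x)=x+Ax^2+Bx^3+O(x^4)$, where $A=\pm a$ and $\EE B=(\alpha+\frac12)a^2$. For the level $z=1/x$,
\[
\Delta(z)=-A+\frac{A^2-B}z+O(z^{-2}),\qquad\frac{2\EE\Delta(z)}{v(z)}=\frac{1-2\alpha}z+O(z^{-2}).
\]
The law of $T$ is invariant under conjugation by $x\mapsto1-x$, so (E) holds at both ends with $\gamma(z)=(1-2\alpha)/z$. By Lemma \ref{l:rec} and Proposition \ref{p:tail}, both $\psi_\pm(s)$ are asymptotic to positive multiples of $s^\alpha$. Theorem \ref{thm:B}(iii) gives a limit $\Lambda_{\alpha,\beta}$ from every point. Take $Y$ symmetric. Reflecting the core measure then replaces $\beta$ by $1-\beta$, so $\beta=\frac12$.
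\end{proof}

The last proof combines the decomposition at the maximum from Sparre Andersen's fluctuation theory \cite[Chapter XII]{Feller} with the computation of moments by random sampling, as in \cite{ADP}.

\begin{proof}[Proof of Proposition \ref{p:sym}]
Condition (H) holds by symmetry. First let $x=\frac12$. The chain on the orbit of $x$ is irreducible, has infinitely many states and has a symmetric transition matrix. It is therefore not positive recurrent, and $\PP_x(X_n=x)\to0$.

Cut $T_1,T_2,\dots$ into consecutive blocks with independent lengths, taking the value $n\ge0$ with probability $(1-e^{-s})e^{-sn}$. The compositions $G_1,G_2,\dots$ of the blocks are i.i.d., and $G_1^{-1}$ has the law of $G_1$. Let $q_m$ be the probability that $G_j\cdots G_1x>x$ for all $1\le j\le m$, and define $\bar q_m$ in the same way with $\ge$. Then $\bar q_m-q_m\to0$ as $s\downarrow0$.

Consider the points $(G_j\cdots G_1)^{-1}x$ for $0\le j\le m$. Their first maximum is at the index $k$ exactly when
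\[
G_{j+1}^{-1}\cdots G_k^{-1}x>x\quad(0\le j<k),\qquad G_j\cdots G_{k+1}x\ge x\quad(k<j\le m).
\]
Hence $\sum_{k=0}^mq_k\bar q_{m-k}=1$. The moments $u_m=\binom{2m}m4^{-m}$ of $\Lambda_{1/2,1/2}$ satisfy $\sum_{k=0}^mu_ku_{m-k}=1$. By induction on $m$, $\bar q_m\to u_m$ as $s\downarrow0$. On the other hand,
\[
\bar q_m=(1-e^{-s})^m\sum_{0\le n_1\le\dots\le n_m}e^{-sn_m}\,\PP_x(X_{n_1}\ge x,\dots,X_{n_m}\ge x).
\]
Theorem \ref{thm:K}(1) gives $\EE_x\binom{S_N+m-1}m\sim u_mN^m/m!$, that is, $\EE_x(S_N/N)^m\to u_m$. This proves the claim for $x=\frac12$. It also excludes the limits in Theorem \ref{thm:B}(i) and (ii), so part (iii) extends the claim to every initial point.
\end{proof}

\end{document}
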